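\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\pv}[1]{\lceil #1 \rceil}
\newcommand{\ov}[1]{\lfloor #1 \rfloor}
\newcommand{\hide}{\mathcal{H}^{\omega}}
\newcommand{\code}[1]{\overline{#1}}
\newcommand{\step}[2]{(#1 \mid #2)}
\newcommand{\sload}{\mathsf{load}}
\newcommand{\sinit}{\mathsf{in}}
\newcommand{\sout}{\mathsf{out}}
\newcommand{\tN}{\mathscr{N}}
\newcommand{\tS}{\mathscr{S}}

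\begin{document}
\title{\bf Viable Strategies from Two Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The present paper gives a short proof of Yamada's theorem that every strategy definable in PCF arises from a \emph{viable} strategy by hiding internal moves.
The original proof builds a finite table for each constant of PCF and transports such tables along the constructions on strategies.
We observe instead that the tags of the last and the third last moves of a P-view can serve as \emph{two stacks}, and can also carry Player's memory across a move of Opponent.
One game, four rules and one invariant then show that \emph{every} recursively enumerable innocent strategy on a type of PCF is the hiding of a viable strategy.
The theorem follows because PCF-definable strategies are recursively enumerable.
\end{abstract}

\section{Introduction}
The present work reproves the main theorem of Yamada's game-semantic model of computation \cite{Yam17}, in a more general form.
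The argument is a direct simulation of a two-stack machine, and it uses none of the lemmas of that paper.

\begin{convention}
Games, strategies and viability are those of the arXiv version of \cite{Yam17}; we recall them below.
We write P for Player, O for Opponent, and r.e.\ for recursively enumerable.
\end{convention}

\subsection{Viable strategies and PCF}
In a \emph{dynamic game} \cite{YA16}, P may perform \emph{internal} moves before she replies to O, and the \emph{hiding operation} $\hide$ erases them.
Each move consists of an \emph{inner element}, taken from a finite set, and an \emph{outer tag}, which is a word of arbitrary length.
Roughly, a strategy is \emph{viable} if a finite table can spell out its next move while inspecting, letter by letter, the last three moves of the P-view.

The main theorem of \cite[Section~3.3]{Yam17} says that for every normalized strategy $\sigma : S_\sigma$ definable in PCF there is a viable strategy $\phi_\sigma : D_\sigma$ with
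\[
\sigma = \hide(\phi_\sigma) : \hide(D_\sigma) \trianglelefteqslant S_\sigma .
\]

\subsection{The inductive proof}
The proof in \cite{Yam17} follows the construction of $\sigma$.
It designs tables for dereliction, zero, successor, predecessor, the zero test, the conditional and the fixed-point combinator.
It then shows that a class of \emph{standard} tables is closed under pairing, currying, promotion and composition without hiding.
Finally, it invokes the results of \cite{YA16} on how hiding commutes with these constructions.
The delicate cases are promotion and the fixed-point combinator, where a finite table has to rearrange nested brackets in tags of unbounded length.

\subsection{Two stacks in a P-view}
Suppose that P performs a series of internal moves, each echoed by an O-move with the same outer tag, and let $\bs{t}_1, \bs{t}_2, \dots$ be these tags.
When she chooses $\bs{t}_{i+1}$, the last move of her view carries $\bs{t}_i$ and the third last carries $\bs{t}_{i-1}$.
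If she obtains $\bs{t}_{i+1}$ by copying $\bs{t}_{i-1}$ with a change at the front, then she is updating two stacks in turn.
With a control state in the inner element, this is a universal machine.

The machine also needs its input, namely the external P-view.
Whenever O replies to an external move $p$, the third last move of the new P-view is the move played just before $p$.
Hence P only has to leave the external P-view in the tag of that move, and she gets it back exactly when she needs it.

\subsection{Our contribution and related work}
Our contribution is the proof just outlined.
It needs no table for any constant of PCF, no closure property of viable strategies and no commutation law for hiding.
The tags of PCF computations are handled by an ordinary Turing machine, so the finite table never matches brackets.
The proof covers all r.e.\ innocent strategies on types of PCF, well-bracketed or not, and gives the equality $\hide(D_\sigma) = S_\sigma$.
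On the other hand, our $\phi_\sigma$ does not mirror the structure of a term, and its table is not standard, since it reads the tag of the third last move.
Neither property is part of the theorem.

The closest work after \cite{Yam17} is also due to Yamada.
In \cite{Yam18}, the strategies that interpret terms of PCF are implemented by pushdown automata that follow pointers, after bracket depths have been written into the tags; two-stack machines appear there as a point of comparison.
In \cite{Yam23}, finitely presentable strategies are shown to simulate PCF.
That result concerns a different kind of game, and it again rests on closure under the constructions on strategies.

Several ideas that we use are well known.
Recursive strategies, and the method of computing with a code of the play so far, come from the universality theorems for PCF \cite{AJM00,HO00}.
Abramsky and McCusker \cite{AM97} keep such a code in a memory cell in their factorization theorem.
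Moves that carry stacks are familiar from token machines for the geometry of interaction \cite{Mac95,DHR96}.
The universality of two stacks is classical \cite{Min67,HU79}.

\subsection{The structure of the paper}
Section~\ref{Prelim} recalls games and strategies and collects the elementary facts that we need.
Section~\ref{Viable} recalls viability and proves the theorem; the new argument occupies Sections~\ref{Construction} and~\ref{Completeness}.
Section~\ref{Conclusion} concludes.

\begin{notation}
Bold letters denote finite sequences, $\bs{\epsilon}$ is the empty sequence, and juxtaposition is concatenation.
We put $\Sigma = \{\ell, \hbar\}$.
\end{notation}

\section{Preliminary: games and strategies}
\label{Prelim}

\subsection{Games}
\emph{Outer tags} are the words generated by $\bs{e} ::= \bs{\gamma} \mid \bs{e} \hbar \bs{e} \mid \Lbag \bs{e} \Rbag$, where $\bs{\gamma} \in \Sigma^*$.
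An \emph{inner element} is a symbol decorated with finitely many of the \emph{inner tags} $\mathscr{W}, \mathscr{E}, \tN, \tS$.
A \emph{move} $[m]_{\bs{e}}$ is a pair of an inner element $m$ and an outer tag $\bs{e}$.

\begin{definition}[Arenas \cite{YA16,Yam17}]
An \emph{\bfseries arena} $G$ has a set $M_G$ of moves whose set $\pi_1(M_G)$ of inner elements is finite.
Each move belongs to O or P, is a question or an answer, and has a \emph{priority} in a bounded subset of $\mathbb{N}$.
It is \emph{external} if its priority is $0$, and \emph{internal} otherwise.
Some moves are \emph{initial}, and there is an \emph{enabling} relation between moves.
The axioms are:
\begin{itemize}
\item (E1) Initial moves are external O-questions, and no move enables them;
\item (E2) An answer is enabled only by questions of the same priority;
\item (E3) A move enables only moves of the other participant;
\item (E4) A P-move enables only moves of the same priority;
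\item (D) A bijection assigns to each internal P-move an internal O-move, its \emph{dummy}. It changes only inner tags, by a finite rule, and preserves priorities and question/answer labels.
\end{itemize}
\end{definition}

A \emph{j-sequence} is a sequence of moves in which each non-initial occurrence points to an earlier occurrence that enables it, its \emph{justifier}.
Let $o$ range over O-moves and $p$ over P-moves.
The \emph{P-view} and the \emph{O-view} are given by $\pv{\bs{\epsilon}} = \ov{\bs{\epsilon}} = \bs{\epsilon}$ and
\begin{align*}
&\pv{\bs{s}p} = \pv{\bs{s}}p, &&\pv{\bs{s}p\bs{t}o} = \pv{\bs{s}}po \ \text{ if $o$ points to $p$}, &&\pv{\bs{s}o} = o \ \text{ if $o$ is initial},\\
&\ov{\bs{s}o} = \ov{\bs{s}}o, &&\ov{\bs{s}o\bs{t}p} = \ov{\bs{s}}op \ \text{ if $p$ points to $o$}.
\end{align*}
For $d \in \mathbb{N} \cup \{\omega\}$, the \emph{hiding operation} $\mathcal{H}^d$ deletes the internal moves of priority at most $d$ and lowers the priorities of the other internal moves by $d$.
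It composes pointers, and the enabling relation, along chains of deleted moves.

\begin{definition}[Games \cite{YA16,Yam17}]
A j-sequence $\bs{s}$ is \emph{\bfseries legal} if it satisfies:
\begin{itemize}
\item (Alternation) O-moves and P-moves alternate;
\item (Visibility) In each $\mathcal{H}^d(\bs{s})$, every P-move points into the P-view of the preceding sequence, and every non-initial O-move into its O-view;
\item (IE-switch) A move that follows a P-move has the same priority as that P-move.
\end{itemize}
A \emph{\bfseries game} $G$ is an arena with a non-empty, prefix-closed set $P_G$ of legal j-sequences, called \emph{positions}, in which:
\begin{itemize}
\item (DP2) Each internal O-move is the dummy of the preceding move $p$. It points to $p$ if the justifier of $p$ is external, and to the move just before that justifier otherwise.
\end{itemize}
The game $\mathcal{H}^d(G)$ has the positions $\mathcal{H}^d(\bs{s})$ for $\bs{s} \in P_G$.
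A game without internal moves is \emph{normalized}.
\end{definition}

The subgame relation $\trianglelefteqslant$ is componentwise inclusion between games with the same greatest priority.
We use only its reflexivity.

\begin{definition}[Type games]
\emph{\bfseries Type games} are the normalized games generated as follows, where the components of a compound game are told apart by inner tags.
\begin{itemize}
\item The game $T$ has no moves. The positions of $\bs{2}$ are the prefixes of $\hat{q}\,\mathit{tt}$ and $\hat{q}\,\mathit{ff}$, and those of $\mathcal{N}$ are the prefixes of $\hat{q}\,(\mathit{yes}\ q)^n\,\mathit{no}$ for $n \in \mathbb{N}$. Here $\hat{q}$ is initial, questions enable answers, $\mathit{yes}$ enables $q$, each pointer goes to the preceding move, and outer tags are empty.
\item A position of $A \& B$ is a position of $A$ or a position of $B$.
\item The game $A \Rightarrow B$, that is, ${!A} \multimap B$, consists of $B$ and one copy of $A$ for each outer tag $\bs{f}$. In this copy O and P are exchanged, and $[a]_{\bs{e}}$ becomes $[a]_{\Lbag \bs{f} \Rbag \hbar \bs{e}}$. The initial moves are those of $B$. They enable the initial moves of all the copies, and there is no other enabling between components. A position is a legal j-sequence that restricts to a position of each component, such that the indices of the copies in use have distinct values under a fixed recursive decoding.
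\end{itemize}
\end{definition}

Call a game \emph{\bfseries tight} if, in each position, every non-initial occurrence points to the \emph{latest} earlier occurrence that enables it.
A position of a tight game is determined by its moves.
So is a P-view: an O-move in it points to its predecessor, and a P-move, by visibility, to its latest enabler in the view.

\begin{lemma}[Type games]
\label{LemTypes}
Let $S$ be a type game.
\begin{enumerate}
\item The enabling relation and the set $P_S$ are decidable. Whether a move is initial depends only on its inner element. Each outer tag has the form $\Lbag \bs{f}_1 \Rbag \hbar \cdots \Lbag \bs{f}_r \Rbag \hbar$, with $r$ bounded in terms of $S$.
\item $S$ is tight, and each non-empty position has exactly one initial occurrence.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts go by induction on $S$, and only the second part for $A \Rightarrow B$ needs comment.
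The initial occurrences are those of $B$, so there is just one.
It is the only occurrence that enables an initial move of a copy of $A$.
Any other move is enabled only within its own component, where the induction hypothesis applies.
\end{proof}

\subsection{Strategies}
\begin{definition}[Strategies \cite{HO00,AM99,Yam17}]
A \emph{\bfseries strategy} $\sigma : G$ is a non-empty set of even-length positions that is closed under even prefixes, is deterministic, and is \emph{innocent}: if $\bs{s}op, \bs{t} \in \sigma$, $\bs{t}o \in P_G$ and $\pv{\bs{t}o} = \pv{\bs{s}o}$, then $\bs{t}op \in \sigma$.
The set $\hide(\sigma)$ consists of the sequences $\hide(\bs{s})$ for $\bs{s} \in \sigma$, where the last move of $\hide(\bs{s})$ is dropped if $\bs{s}$ ends with an internal move.
\end{definition}

As in \cite{Yam17}, innocence is thus included in the word `strategy'.
It makes the \emph{view function} $f_\sigma(\pv{\bs{s}o}) = p$, for $\bs{s}op \in \sigma$, well defined, and gives
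\begin{equation}
\label{EqView}
\bs{s}op \in \sigma \iff f_\sigma(\pv{\bs{s}o}) = p \qquad \text{whenever $\bs{s} \in \sigma$ and $\bs{s}o \in P_G$.}
\end{equation}
On a tight game we may read $f_\sigma$ as a partial function on plain sequences of moves.
If $\sigma$ is r.e., then $f_\sigma$ is partial recursive: enumerate $\sigma$ until the given view turns up.

The strategies \emph{definable in PCF} are strategies on type games.
They are obtained by currying, pairing and composition $\iota^\dagger ; \kappa$ from the following \emph{atomic} ones \cite{AM99,Yam17}.
Zero, successor, predecessor and the zero test reply by a finite case distinction on the last moves.
Derelictions, projections and evaluation copy O's move to a twin component, with a fixed change of tags.
The conditional asks for a boolean and then acts as a dereliction.
The fixed-point strategy on $(A \Rightarrow A) \Rightarrow A$ copies O's move along
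\[
[a_{\mathscr{E}}]_{\bs{f}} \leftrightarrow [a_{\mathscr{EW}}]_{\Lbag \Rbag \hbar \bs{f}},
\qquad
[a_{\mathscr{WW}}]_{\Lbag \bs{e}' \Rbag \hbar \Lbag \bs{e} \Rbag \hbar \bs{f}} \leftrightarrow [a_{\mathscr{EW}}]_{\Lbag \Lbag \bs{e}' \Rbag \hbar \Lbag \bs{e} \Rbag \Rbag \hbar \bs{f}} .
\]

\begin{lemma}[Enumerability]
\label{LemPCF}
Every strategy definable in PCF is r.e.
\end{lemma}
\begin{proof}
Positions are decidable, and each atomic strategy replies by an explicit computable rule.
A position lies in a currying or a pairing iff, after a renaming of inner tags, it lies in the given strategy, or in one of the two given strategies.
It lies in the promotion $\iota^\dagger$ iff each of its finitely many threads, computably retagged, lies in $\iota$.
It lies in $\iota^\dagger ; \kappa$ iff it is obtained by hiding from some finite j-sequence that restricts to members of $\iota^\dagger$ and $\kappa$ and copies moves between the two instances of the middle game.
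Each of these conditions is r.e.\ when the given strategies are.
\end{proof}

\subsection{Two-stack machines}
A \emph{two-stack machine} has a finite alphabet $\Gamma$, a finite set $Q$ of states, some of them \emph{halting}, and a transition $\delta(q,a) \in Q \times \Gamma^*$ for each non-halting $q$ and each $a \in \Gamma \cup \{\bs{\epsilon}\}$.
It rewrites the top of the first stack and then exchanges the stacks:
\[
(q;\, a\bs{x},\, \bs{y}) \longmapsto (q';\, \bs{y},\, \bs{w}\bs{x}) \qquad \text{if } \delta(q,a) = (q', \bs{w}),
\]
where $a = \bs{\epsilon}$ is used exactly when the first stack is empty.
We need the following textbook fact.

\begin{theorem}[Two stacks suffice \cite{Min67,HU79}]
\label{ThmStacks}
Let $I$ and $\Gamma_0$ be finite sets, and $F$ a partial recursive function from $I \times \Gamma_0^* \times \Gamma_0^*$ to itself.
There is a two-stack machine over some $\Gamma \supseteq \Gamma_0$, with distinct states $\sinit_m$ and halting states $\sout_m$ for $m \in I$, whose run from $(\sinit_m; \bs{x}, \bs{y})$ ends in $(\sout_n; \bs{x}', \bs{y}')$ if $F(m, \bs{x}, \bs{y}) = (n, \bs{x}', \bs{y}')$, and is infinite if $F(m, \bs{x}, \bs{y})$ is undefined.
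\end{theorem}

The stacks hold the tape of a Turing machine on either side of its head, and input and output are arranged by moving letters from one stack to the other.
The compulsory exchange in our format is harmless, because a transition with $\bs{w} = a$ alters neither word.

\section{Viable strategies}
\label{Viable}

\subsection{St-algorithms}
For a game $G$, the \emph{instruction game} $\mathcal{G}(M_G)$ is a product of two games.
In the first, O asks one question, and P answers with an inner element of $G$ or with $\square$.
In the second, O asks repeatedly, and P spells an outer tag, one letter per answer, closing with $\checkmark$.
In both, every non-initial move points to the preceding one.
A move $[m]_{\bs{e}}$ is \emph{represented} by the strategy that answers $m$ and spells $\bs{e}$, and a missing move by the one that answers $\square$ and spells $\bs{\epsilon}$.

\begin{definition}[St-algorithms and viability \cite{Yam17}]
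\label{DefViable}
An \emph{\bfseries st-algorithm} $\mathcal{A}$ on $G$ consists of:
\begin{itemize}
\item A set of \emph{marked} inner elements, which contains those of all initial moves, and only those of initial or internal moves;
\item A finite set of \emph{states}, which are words of inner elements;
\item For each state, numbers $K$ and $d$ and a \emph{finite} partial function, its \emph{table}. The table receives the last $K$ moves of an odd-length position of $\mathcal{G}(M_G)^3 \Rightarrow \mathcal{G}(M_G)$, together with the \emph{m-view}, i.e., the subsequence of brackets of nesting depth at most $d$. It returns a P-move, with a justifier among the moves received.
\end{itemize}
At an odd-length position $\bs{s}o$ of $G$, the current state is the word of marked inner elements of $\pv{\bs{s}o}$.
Compose the strategy generated by its table with the promoted triple of strategies that represent the last three moves of $\pv{\bs{s}o}$.
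If the result represents a move $p$, then $p$ is the \emph{output} at $\bs{s}o$.

Let $\mathsf{st}(\mathcal{A})$ be the least set that contains $\bs{\epsilon}$, and contains $\bs{s}op \in P_G$ whenever it contains $\bs{s}$ and the output at $\bs{s}o$ is $p$.
A strategy is \emph{\bfseries viable} if it equals $\mathsf{st}(\mathcal{A})$ for some $\mathcal{A}$.
\end{definition}

\begin{remark}
In this definition the output is a move, and its pointer is left implicit.
Our games are tight, so the output does specify its justifier: P finds it by scanning her view backwards for a move that enables the output.
We return to justifiers in Section~\ref{Justifiers}.
\end{remark}

\subsection{The game and the table}
\label{Construction}
Fix a type game $S$ and an r.e.\ strategy $\sigma : S$.
Let $I = \pi_1(M_S)$, and let $\Gamma_0$ be the disjoint union of $I$ and $\{\ell, \hbar, \Lbag, \Rbag\}$.
We identify a move $[m]_{\bs{e}}$ with the word $m\bs{e}$, so that sequences of moves are words over $\Gamma_0$.
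Define the partial recursive function $F$ by
\begin{equation}
\label{EqF}
F(m, \bs{v}, \bs{e}) = (n, \bs{f}, \bs{v}op) \qquad \text{if } o = [m]_{\bs{e}} \text{ and } f_\sigma(\bs{v}o) = p = [n]_{\bs{f}} ,
\end{equation}
leaving it undefined otherwise.
Take a machine $(\Gamma, Q, \delta)$ for $F$ from Theorem~\ref{ThmStacks}.
Choose $k \geqslant 2$ and an injection $a \mapsto \code{a}$ of $\Gamma$ into $\Sigma^k$, and extend it to words letter by letter.
Every code $\code{\bs{x}}$ is then an outer tag.
Let $Q^+$ be $Q$ with a further symbol $\sload_m$ for each $m \in I$; we take all these symbols to be new.

\begin{definition}[The game $D$]
For each $q \in Q^+$ and $\bs{\gamma} \in \Sigma^*$, add to $S$ a P-question $[q_{\tN}]_{\bs{\gamma}}$ and its dummy $[q_{\tS}]_{\bs{\gamma}}$, both of priority $1$.
Every O-move of $S$ enables every new P-move, each new P-move enables its dummy, and no other enabling is added.
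A \emph{\bfseries step} is a pair of consecutive moves
\[
\step{q}{\bs{\gamma}} = [q_{\tN}]_{\bs{\gamma}} \, [q_{\tS}]_{\bs{\gamma}} .
\]
The positions of $D$ are the prefixes of the sequences obtained from a position of $S$ by inserting, after each O-move $o$, any finite number of steps.
The first move of such a step points to $o$, and the second points to the first.
\end{definition}

Note that $D$ depends only on $S$ and the finite set $Q^+$.
It allows arbitrary steps, so its rules do none of the computing.

\begin{lemma}[The game]
\label{LemGame}
$D$ is a tight game, and $\hide(D) = S$.
\end{lemma}
\begin{proof}
The arena axioms, alternation, IE-switch and DP2 hold by construction.
No internal move enables an external one, so $\mathcal{H}^d(D) = S$ for all $d \geqslant 1$.
External moves have the same enablers and pointers as in $S$, and the two moves of a step point to their latest enablers.
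Hence tightness follows from Lemma~\ref{LemTypes}.

It remains to check visibility for $d = 0$.
A step just appends its two moves to the P-view, so the latest external O-move stays in the P-view during the steps that follow it.
A dummy points to the preceding move.
Thus the pointers of internal moves are visible.
Induction on a position $\bs{u}$ shows that the external moves of $\pv{\bs{u}}$ form $\pv{\hide(\bs{u})}$.
If $\bs{u}$ ends with an external P-move, then also $\ov{\bs{u}} = \ov{\hide(\bs{u})}$: the O-view passes from that move to its external justifier, and from there to the preceding external P-move, if any.
Therefore external moves inherit visibility from $S$.
\end{proof}

P's behavior is given by four rules.
Let $z$ be the inner element of the last move of the P-view.
Let $\bs{t}$ be the outer tag of the third last move, or $\bs{\epsilon}$ if there is no such move.
\begin{center}
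\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
Rule & $z$ & $\bs{t}$ & Output \\ \hline
R1 (copy) & $m \in I$ & a word in $\Sigma^*$ & $[(\sload_m)_{\tN}]_{\bs{t}}$ \\
R2 (encode) & $(\sload_m)_{\tS}$ & the tag of a move of $S$ & $[(\sinit_m)_{\tN}]_{\code{\bs{t}}}$ \\
R3 (run) & $q_{\tS}$, $q \in Q$ non-halting & $\code{a\bs{x}}$, where $\delta(q,a) = (q', \bs{w})$ & $[q'_{\tN}]_{\code{\bs{w}\bs{x}}}$ \\
R4 (decode) & $(\sout_n)_{\tS}$ & $\code{\bs{f}}$, where $[n]_{\bs{f}} \in M_S$ & $[n]_{\bs{f}}$
\end{tabular}
\end{center}
In R3, as for machines, $a$ is a letter unless $\bs{t}$ is empty.

\begin{lemma}[The table]
\label{LemTable}
There is an st-algorithm $\mathcal{A}$ on $D$ that gives the stated output whenever one of R1--R4 applies.
\end{lemma}
\begin{proof}
Mark exactly the inner elements of initial moves.
By Lemma~\ref{LemTypes}, the first move of a P-view is then its only marked one.
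Take the marked inner elements as states, and use the same table for all of them.

\emph{The dialogues.}
We first say how P plays in $\mathcal{G}(M_D)^3 \Rightarrow \mathcal{G}(M_D)$ when a rule applies.
She opens at most two threads in the domain, with two fixed indices: one to ask for $z$, and one to read $\bs{t}$.
A \emph{read} is her request for the next letter of $\bs{t}$, followed by O's answer.
A \emph{write} is her announcement of the next letter of the output tag, followed by O's next request.

After O's opening question, P asks for $z$, which selects the rule.
For R3 she also reads the first $k$ letters of $\bs{t}$, or finds that $\bs{t}$ is empty, and so learns $q'$ and $\bs{w}$.
If O asked for the inner element, she now answers.
Otherwise, for R3, she writes $\code{\bs{w}}$, and closes with $\checkmark$ if $\bs{t}$ was empty.
This \emph{preamble} has at most $h$ moves, for a constant $h$.
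If the dialogue has not ended, she repeats one of the following \emph{blocks} until a read returns $\checkmark$, and then she answers $\checkmark$:
\begin{itemize}
\item For R1 and R3, read one letter and write it;
\item For R2, read one letter and write the $k$ letters of its code;
\item For R4, read $k$ letters and write the letter that they encode.
\end{itemize}
These dialogues are positions, and they spell the required outputs.

\emph{Bounded memory.}
We claim that, across all these dialogues, the last $K = h + 2(k+2)$ moves determine P's next move and contain its justifier.
If they include the opening question, they are the whole dialogue so far, and the claim is clear.
If not, the last $k+2$ reads and writes all belong to blocks.
Since $k \geqslant 2$, they contain two consecutive writes exactly for R2, and two consecutive reads exactly for R4.
So they reveal the kind of block.
As a block has at most $k+1$ reads and writes, they also contain the start of the latest block, which is the last read preceded by a write.
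They therefore show all that has happened in this block, and this determines the next move.
Its justifier is O's half of the last read or of the last write, and both are among them.

\emph{Finiteness.}
Take $d = 0$, and let the table record, for each odd-length prefix of these dialogues, its last $K$ moves, its m-view and P's next move.
By the claim, this is a partial function.
Only finitely many distinct moves occur, because the two thread indices are fixed.
Brackets occur only for R2 and R4, and then come from the tag of a single move of $S$.
By Lemma~\ref{LemTypes}, only finitely many m-views of depth $0$ arise.
Hence the table is finite, and the strategy it generates contains all the dialogues above.
\end{proof}

\subsection{PCF and Turing completeness}
\label{Completeness}

\begin{theorem}[Simulation]
\label{ThmSimulation}
For every r.e.\ strategy $\sigma$ on a type game $S$, there is a viable strategy $\phi : D$ such that $\hide(\phi) = \sigma$ and $\hide(D) = S$.
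\end{theorem}
\begin{proof}
Take $D$ and $\mathcal{A}$ from Lemmas~\ref{LemGame} and~\ref{LemTable}, and put $\phi = \mathsf{st}(\mathcal{A})$.
Call $\bs{u} \in \phi$ \emph{complete} if it is empty or ends with an external move.
We show, by induction on the number of external moves, that every complete $\bs{u}$ satisfies the following invariant:
\begin{quote}
$(*)$ \ $\hide(\bs{u}) \in \sigma$, and each external P-move $p$ of $\bs{u}$ comes directly after a dummy with outer tag $\code{\bs{v}}$, where $\bs{v}$ is the P-view of the prefix of $\hide(\bs{u})$ that ends at $p$.
\end{quote}
This holds for $\bs{\epsilon}$.
Let a complete $\bs{u}$ satisfy $(*)$, put $\bs{s} = \hide(\bs{u})$, and let $o = [m]_{\bs{e}}$ be an O-move.
Then $\bs{u}o \in P_D$ iff $\bs{s}o \in P_S$.
Assume this, and write $\pv{\bs{s}o} = \bs{v}o$.
We follow the play from $\bs{u}o$.
Every step is allowed in $D$, and O has no choice in it.

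\emph{Loading.}
At $\bs{u}o$ we have $\bs{t} = \code{\bs{v}}$.
Indeed, if $o$ is initial, then both words are empty.
Otherwise $\pv{\bs{u}o}$ ends with the move before the justifier of $o$, that justifier, and $o$, so $(*)$ applies.
Thus R1 produces the step $\step{\sload_m}{\code{\bs{v}}}$.
The third last move is now $o$, so R2 produces $\step{\sinit_m}{\code{\bs{e}}}$.

\emph{Running.}
Say that a position \emph{holds} the configuration $(q; \bs{x}, \bs{y})$ if it ends with two steps $\step{r}{\code{\bs{x}}}\,\step{q}{\code{\bs{y}}}$, for some $r$.
At such a position $z = q_{\tS}$ and $\bs{t} = \code{\bs{x}}$.
If $q$ is not halting, R3 therefore adds one step, after which the position holds the next configuration of the machine.
After loading, the position holds $(\sinit_m; \bs{v}, \bs{e})$, so the play follows the run from this configuration.

\emph{Replying.}
If $f_\sigma(\bs{v}o)$ is undefined, the run is infinite, and no external move follows.
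By \eqref{EqView}, $\sigma$ has no reply to $\bs{s}o$ either.
If $f_\sigma(\bs{v}o) = p = [n]_{\bs{f}}$, then by \eqref{EqF} the run ends in $(\sout_n; \bs{f}, \bs{v}op)$, and R4 outputs $p$.
By \eqref{EqView} we have $\bs{s}op \in \sigma$, so $p$ is allowed in $D$, and by tightness its pointer is the one it has in $\sigma$.
The dummy before $p$ has the tag $\code{\bs{v}op}$, and $\bs{v}op = \pv{\bs{s}op}$.
Hence $(*)$ is preserved.

We have shown that $\phi$ continues from $\bs{u}o$ to a next external move $p$ iff $\bs{s}op \in \sigma$.
So hiding maps the complete members of $\phi$ onto $\sigma$.
Any other member consists of a complete $\bs{u}$, an O-move and some internal moves, and it contributes $\hide(\bs{u})$ again.
Therefore $\hide(\phi) = \sigma$.

Finally, $\phi$ is non-empty and closed under even prefixes by definition, and deterministic by tightness.
It is innocent because the output depends only on the P-view and, as we have just seen, is always allowed in $D$.
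Thus $\phi$ is a viable strategy.
\end{proof}

\begin{theorem}[Main theorem]
\label{ThmMain}
For every normalized strategy $\sigma : S_\sigma$ definable in PCF, there is a viable strategy $\phi_\sigma : D_\sigma$ with $\sigma = \hide(\phi_\sigma) : \hide(D_\sigma) \trianglelefteqslant S_\sigma$.
\end{theorem}
\begin{proof}
The game $S_\sigma$ is a type game, and $\sigma$ is r.e.\ by Lemma~\ref{LemPCF}.
Apply Theorem~\ref{ThmSimulation}.
\end{proof}

Turing completeness no longer needs a detour through PCF:

\begin{corollary}[Turing completeness]
For each partial recursive $g : \mathbb{N}^j \rightharpoonup \mathbb{N}$, there is a viable strategy whose hiding is a strategy on $\mathcal{N}^j \Rightarrow \mathcal{N}$ that maps the numerals of $n_1, \dots, n_j$ to the numeral of $g(n_1, \dots, n_j)$, and gives no answer if this value is undefined.
\end{corollary}
\begin{proof}
Let $\sigma$ read its arguments to the end, one after another, and then play the value of $g$ if there is one.
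This set of positions is r.e.
It is innocent because each non-initial O-move points to the preceding move, so that P-views are whole positions.
Apply Theorem~\ref{ThmSimulation}.
\end{proof}

\subsection{On justifiers}
\label{Justifiers}
This section is not needed for the proof; it explains our treatment of pointers.
A footnote in \cite[Section~3.1]{Yam17} remarks that justifiers can be specified by choosing among the last, the third last and the opening occurrences of the P-view.
That restriction does not appear in the definition of $\mathsf{st}(\mathcal{A})$, and our $\phi$ does not obey it.
It should be read as a description of the atomic strategies, each in its own game, because \emph{no} proof of the main theorem can impose it on $\phi_\sigma$:

\begin{proposition}[Three choices do not suffice]
There is a PCF-definable $\sigma$ such that no strategy $\phi$ with $\hide(\phi) = \sigma$, on any game, always points to the last, the third last or the opening occurrence of its P-view.
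\end{proposition}
\begin{proof}
Let $\sigma$ interpret $g(\mathsf{if}\ x = 0\ \mathsf{then}\ (\mathsf{if}\ y = 0\ \mathsf{then}\ 0\ \mathsf{else}\ 0)\ \mathsf{else}\ 0)$, with free variables $g$, $x$ and $y$.
It contains the position
\[
\hat{q}\ \hat{q}_g \quad \hat{q}_{\mathrm{arg}}\ \hat{q}_x \quad \mathit{no}_x\ \hat{q}_y \quad \mathit{no}_y\ \mathit{no}_{\mathrm{arg}} ,
\]
whose last move answers $\hat{q}_{\mathrm{arg}}$.
Suppose that $\phi$ obeys the restriction, and take a member of $\phi$ that hides to this position and ends with $\mathit{no}_{\mathrm{arg}}$.
It splits into four \emph{rounds}, each running from an external O-move to the next external P-move.

During the fourth round, the third last move of the P-view always lies in the third or the fourth round.
This holds at the start, since $\mathit{no}_y$ points directly to $\hat{q}_y$ by E4.
Now let an internal P-move $p$ point to $o$.
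If $o$ is external, then by DP2 the new third last move is the one just before $p$.
If $o$ is internal, it is not the opening occurrence, so it lies in one of these two rounds.
By DP2 the new third last move stands two places before $o$, hence in the same round as $o$.

By E2, however, $\mathit{no}_{\mathrm{arg}}$ points directly to $\hat{q}_{\mathrm{arg}}$, which lies in the second round and is not initial.
This is a contradiction.
\end{proof}

\section{Conclusion and future work}
\label{Conclusion}
We have proved the main theorem of \cite{Yam17} from two properties of the P-view: its last three moves hold two stacks, and its third last move restores the data stored before the P-move to which O has just replied.
Beyond the shape of its type games, the only facts needed about PCF are that its strategies are innocent and r.e.

Both uses of the P-view read the outer tag of the third last move.
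It would be interesting to find an equally short argument for \emph{standard} st-algorithms, which may read only the outer tag of the last move.

\begin{thebibliography}{DHR96}

\bibitem[AJM00]{AJM00}
S.~Abramsky, R.~Jagadeesan and P.~Malacaria.
Full abstraction for PCF.
\emph{Information and Computation}, 163(2):409--470, 2000.

\bibitem[AM97]{AM97}
S.~Abramsky and G.~McCusker.
Linearity, sharing and state: a fully abstract game semantics for Idealized Algol with active expressions.
In \emph{Algol-like Languages}, volume~2. Birkh\"auser, 1997.

\bibitem[AM99]{AM99}
S.~Abramsky and G.~McCusker.
Game semantics.
In \emph{Computational Logic}, pages 1--55. Springer, 1999.

\bibitem[DHR96]{DHR96}
V.~Danos, H.~Herbelin and L.~Regnier.
Game semantics and abstract machines.
In \emph{Proceedings of LICS}, 1996.

\bibitem[HO00]{HO00}
J.~M.~E.~Hyland and C.-H.~L.~Ong.
On full abstraction for PCF: I, II, and III.
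\emph{Information and Computation}, 163(2):285--408, 2000.

\bibitem[HU79]{HU79}
J.~E.~Hopcroft and J.~D.~Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}, Chapter~7.
Addison-Wesley, 1979.

\bibitem[Mac95]{Mac95}
I.~Mackie.
The geometry of interaction machine.
In \emph{Proceedings of POPL}, 1995.

\bibitem[Min67]{Min67}
M.~L.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[YA16]{YA16}
N.~Yamada and S.~Abramsky.
Dynamic game semantics.
arXiv:1601.04147, 2016.

\bibitem[Yam17]{Yam17}
N.~Yamada.
A game-semantic model of computation.
arXiv:1702.05073, 2017.
Journal version in \emph{Research in the Mathematical Sciences}, 6, 2019.

\bibitem[Yam18]{Yam18}
N.~Yamada.
A game-semantic model of computation, revisited: an automata-theoretic perspective.
arXiv:1806.10435, 2018.

\bibitem[Yam23]{Yam23}
N.~Yamada.
Logic and computation as combinatorics.
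arXiv:2306.07806, 2023.

\end{thebibliography}
\end{document}
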